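\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\cS{\mathcal S}
\def\cM{\mathcal M}
\def\one{\mathbf 1}

\title{Dissipative backward stochastic differential equations\\ with nonlinearity of optimal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation
$$dY_t=-AY_t\,dt-f(t,Y_t,Z_t)\,dt+Z_t\,dW_t,\qquad Y_T=\xi,$$
in a Hilbert space $H$. The operator $A$ is sectorial and dissipative. The coefficient $f$ is dissipative in $y$, is defined only for $y$ in an interpolation space $H_\alpha$, and grows like $g(\|y\|_\alpha)$. Global solutions in $H_\alpha$ were known for $g(r)\sim r^\gamma$ with $\gamma<1/\alpha$ and bounded data. We show that all such equations with bounded data are solvable if and only if $\int^\infty(r/g(r))^{\alpha/(1-\alpha)}dr=\infty$. For variational operators the exact condition is $\int^\infty g(r)^{-\alpha}dr=\infty$. In particular the range of powers is exactly $\gamma\le1/\alpha$. In this range we also treat unbounded data, with the optimal order of integrability and the optimal power growth in $z$.
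\end{abstract}

\section{Introduction}

Throughout, $H$ and $K$ are real separable Hilbert spaces, $W$ is a cylindrical Wiener process in $K$, and $\{\F_t\}$ is the augmented filtration of $W$. Our subject is the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t-\int_t^Te^{(s-t)A}f(s,Y_s,Z_s)\,ds+\int_t^Te^{(s-t)A}Z_s\,dW_s=e^{(T-t)A}\xi,\quad 0\le t\le T.
\end{equation}
Here $A$ generates an analytic contraction semigroup. The map $f(t,\cdot,z)$ is dissipative in $H$, but is defined only on a space $H_\alpha$ of order $\alpha\in(0,1)$ between $H$ and $D(A)$.

Lipschitz BSDEs were solved by Pardoux and Peng \cite{PP} in finite dimension and by Hu and Peng \cite{HP} in Hilbert spaces. In finite dimension, monotonicity in $y$ makes restrictions on the rate of growth unnecessary; see \cite{BDHPS}. For dissipative equations in Hilbert spaces we refer to \cite{PR,C06}. The variational method \cite{MR,LZ} allows strong nonlinearities with values in a dual space, under further structural assumptions. For instance, Liu and Zhu \cite{LZ} obtain solutions bounded in a space $V\subset H$ from bounded data and a Lyapunov inequality in the scalar product of $V$. We impose sign conditions only in $H$.

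The closest work is that of Confortola \cite{C07}. There (\ref{bsde}) is solved, with $Y\in L^2(\Omega;C([0,T];H_\alpha))$, when $\|\xi\|_\alpha$ is bounded and $f=f_0(t,y)+f_1(t,y,z)$. The term $f_1$ is bounded and Lipschitz, while $f_0$ is dissipative, locally Lipschitz, and satisfies
$$|f_0(t,y)|\le C(1+\|y\|_\alpha^\gamma),\qquad 1<\gamma<1/\alpha .$$
The restriction on $\gamma$ allows one to pass from a bound in $H$ to a bound in $H_\alpha$ by interpolation and Gronwall's lemma, as in the deterministic theory \cite{L}. For deterministic equations see also \cite{AC,PSW} on critical nonlinearities and \cite{K} on global existence under an energy inequality. We know of no later extension of the range of $\gamma$ in the setting of \cite{C07}.

We replace the power by an arbitrary nondecreasing function $g$ and find the exact threshold. For bounded data, (\ref{bsde}) has a unique solution, bounded and continuous in $H_\alpha$, provided that
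\begin{equation}\label{G1}
\int_1^\infty\Big(\frac r{g(r)}\Big)^{\alpha/(1-\alpha)}dr=\infty
\end{equation}
(Theorem \ref{main}). If $A$ is variational, for example self-adjoint, the weaker condition
\begin{equation}\label{G2}
\int_1^\infty\frac{dr}{g(r)^\alpha}=\infty
\end{equation}
suffices. Whenever one of these integrals converges, some equation of the corresponding class has no solution (Theorem \ref{sharp}). For $g(r)\sim r^{1/\alpha}(\log r)^\beta$ the two conditions read $\beta\le1/\alpha-1$ and $\beta\le1/\alpha$.

Theorem \ref{main} also relaxes the other assumptions of \cite{C07}.
\begin{itemize}
\item The final value may be unbounded. If $\gamma<1/\alpha$, the conclusion of \cite{C07} holds for $\xi\in L^2(\Omega;H_\alpha)\cap L^{2\kappa}(\Omega;H)$, where
\begin{equation}\label{kappa}
\kappa=\frac{1-\alpha}{1-\alpha\gamma}.
\end{equation}
If $\gamma=1/\alpha$, an exponential moment of $|\xi|$ is required.
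\item The dependence on $z$ need not be bounded. If $\alpha<1/2$, or if $H_\alpha=D_A(1/2,2)$, every Lipschitz dependence is allowed.
\item The local Lipschitz condition in $y$ is replaced by demicontinuity.
\end{itemize}
By Theorem \ref{sharp}, the exponent $2\kappa$, the exponential scale and the power of $z$ in our hypothesis cannot be improved. Optimality always refers to the whole class of equations; a particular nonlinearity may behave better.

To estimate $Y$ we let a more regular process $V$ pursue it, by means of a force directed along $Y-V$. By dissipativity, the nonlinearity opposes the pursuit at a rate at most $g(\|V\|_\alpha)$, however large $\|Y\|_\alpha$ may be. Conditions (\ref{G1}) and (\ref{G2}) ensure that $V$ reaches $Y$ before $\|V\|_\alpha$ explodes. Such feedback terms are familiar from sliding mode control and from data assimilation \cite{AOT}, and they were used to derive a regularity criterion for the Navier--Stokes equations in \cite{BB}. Our counterexamples hand the energy from one frequency to the next, in the spirit of Tao's construction \cite{T}.

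Section \ref{s2} contains the assumptions and two lemmas. In Section \ref{s3} we prove the a priori estimates and solve a simplified equation. Section \ref{s4} contains the main theorem, Section \ref{s5} the counterexamples, and Section \ref{s6} an application.

\section{Notations and setting}\label{s2}

We write $|\cdot|$, $\|\cdot\|_\alpha$ and $\|\cdot\|$ for the norms of $H$, of $H_\alpha$ and of the Hilbert--Schmidt space $\mathcal L^2(K;H)$. We put $\E_t=\E[\,\cdot\,|\F_t]$. The progressively measurable elements of $L^p(\Omega;C([0,T];E))$ and of $L^p(\Omega;L^2(0,T;\mathcal L^2(K;H)))$ form the spaces $\cS^p(E)$ and $\cM^p$. For the interpolation spaces $D_A(\alpha,p)$ see \cite{L}.

\begin{hypothesis}\label{HA}
The operator $A$ is sectorial and dissipative in $H$. For some $0<\alpha<1$, the Banach space $H_\alpha$ satisfies $D_A(\alpha,1)\subset H_\alpha\subset D_A(\alpha,\infty)$ with continuous embeddings, the part of $A$ in $H_\alpha$ is sectorial, and $D(A)$ is dense in $H_\alpha$.
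\end{hypothesis}

This hypothesis is always in force. Density is no restriction with respect to \cite{C07}: there $\xi$ lies in the closure of $D(A)$ in $H_\alpha$, and we may replace $H_\alpha$ by that closure.

The space $H_\alpha$ is separable, and $e^{tA}$ is strongly continuous on it. The operators $J_\lambda=\lambda(\lambda-A)^{-1}$ are contractions of $H$, and tend strongly to the identity in $H$ and in $H_\alpha$ as $\lambda\to\infty$. By \cite[Chapter 2]{L} there is $M\ge1$ such that, for $0<t\le T$ and $\lambda\ge1$,
\begin{equation}\label{M}
\begin{gathered}
\|e^{tA}y\|_\alpha\le M\min\{\|y\|_\alpha,\,t^{-\alpha}|y|\},\qquad
\|J_\lambda y\|_\alpha\le M\min\{\|y\|_\alpha,\,\lambda^\alpha|y|\},\\
|y-J_\lambda y|\le M\lambda^{-\alpha}\|y\|_\alpha .
\end{gathered}
\end{equation}

We call $A$ \emph{variational} if, for some $\omega\ge0$ and $c_A\ge4$, the operator $A_\omega=A-\omega$ satisfies
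$$\<A_\omega x,y\>^2\le c_A\<A_\omega x,x\>\<A_\omega y,y\>,\qquad x,y\in D(A).$$
This holds if $A$ is self-adjoint, or if $-A$ is associated with a continuous bilinear form satisfying G\aa rding's inequality.

\begin{definition}
An exponent $\ell\in[2,\infty)$ is \emph{admissible} if $\int_0^Te^{sA}\phi_s\,ds\in H_\alpha$ for every $\phi\in L^\ell(0,T;H)$.
\end{definition}

In that case the closed graph theorem gives, after enlarging $M$,
\begin{equation}\label{adm}
\Big\|\int_t^{t'}e^{(s-t)A}\phi_s\,ds\Big\|_\alpha\le M\|\phi\|_{L^\ell(t,t')},\qquad 0\le t\le t'\le T.
\end{equation}
By (\ref{M}), every $\ell\ge2$ with $\ell>1/(1-\alpha)$ is admissible. If $\ell=1/(1-\alpha)\ge2$ and $D_A(\alpha,\ell)\subset H_\alpha$, then $\ell$ is admissible too, by maximal $L^\ell$-regularity in Hilbert spaces \cite{dS} and the trace characterization of $D_A(\alpha,\ell)$. We fix an admissible $\ell$ and a nondecreasing function $g:[0,\infty)\to[1,\infty)$.

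\begin{hypothesis}\label{Hf}
The map $f:\Omega\times[0,T]\times H_\alpha\times\mathcal L^2(K;H)\to H$ is progressively measurable for fixed $(y,z)$. There are $\mu,L\ge0$ such that, almost surely and for all values of the arguments:
\begin{enumerate}
\item $y\mapsto f(t,y,z)$ is continuous from $H_\alpha$ to $H$ with its weak topology;
\item $\<f(t,y,z)-f(t,y',z),y-y'\>\le\mu|y-y'|^2$;
\item $|f(t,y,0)-f(t,0,0)|\le g(\|y\|_\alpha)$;
\item $|f(t,y,z)-f(t,y,z')|\le L\|z-z'\|$;
\item $|f(t,y,z)-f(t,y,0)|\le L(1+\|z\|^{2/\ell})$.
\end{enumerate}
The final value $\xi$ is $\F_T$-measurable with values in $H_\alpha$.
\end{hypothesis}

When $\ell=2$, item 5 follows from item 4. We say that \emph{condition} (G) holds if (\ref{G1}) holds, or if $A$ is variational and (\ref{G2}) holds.

\begin{remark}\label{red}
Conditions (\ref{G1}) and (\ref{G2}) are preserved when $g(r)$ is replaced by $Cg(Cr+C)$. They are also preserved when it is replaced by $g(r)+r$. This is clear if $g(r)\ge r$ for large $r$. Otherwise $g(r)\le r$ for arbitrarily large $r$, and the new integrals over $[r/2,r]$ are already unbounded.

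Multiplying $(Y,Z)$ by $e^{\beta t}$, with $\beta=\mu+\omega$, changes $A$ into $A-\omega$ and $f$ into $e^{\beta t}f(t,e^{-\beta t}y,e^{-\beta t}z)-\mu y$. We may therefore assume from now on that $\mu=0$, and that $\omega=0$ in the variational case.
\end{remark}

\begin{definition}
Let $F$ be progressively measurable with $\int_0^T|F_s|ds<\infty$ a.s. A pair $(Y,Z)\in\cS^2(H)\times\cM^2$ \emph{has data} $(\xi,F)$ if, for every $t$, (\ref{bsde}) holds a.s. with $F_s$ in place of $f(s,Y_s,Z_s)$. It is a \emph{mild solution} of (\ref{bsde}) if moreover $Y$ has continuous paths in $H_\alpha$ and $F_s=f(s,Y_s,Z_s)$.
\end{definition}

We use the following result of \cite{HP}. If $f$ is uniformly Lipschitz on $H\times\mathcal L^2(K;H)$, and $\xi$ and $f(\cdot,0,0)$ are square integrable in $H$, then there is a unique pair with data $(\xi,f(\cdot,Y,Z))$.

The next lemma collects standard facts. It is proved in the Appendix.

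\begin{lemma}\label{lin}
Let $(Y,Z)$ have data $(\xi,F)$, and let $\sigma$ be a stopping time with values in $[t,T]$.

\emph{(i)} Suppose that $\<Y_s,F_s\>\le\epsilon+|Y_s|(k_s+L\|Z_s\|)$, with $\epsilon\ge0$ constant and $k\ge0$. Put $\zeta=|\xi|+\int_0^Tk_sds+\sqrt\epsilon$. Then, for $m\ge2$,
$$|Y_t|^2+\E_t\int_t^T\|Z_s\|^2ds\le C\E_t\zeta^2,\qquad
\|Y\|_{\cS^m(H)}+\|Z\|_{\cM^m}\le C\|\zeta\|_{L^m},$$
where $C$ depends only on $L,T,m$.

\emph{(ii)} Suppose that $F$ is bounded and $|Y_s|\ge\delta>0$ on $[t,\sigma)$. Then, with $\nu=Y/|Y|$,
$$|Y_t|\le\E_t\Big[|Y_\sigma|+\int_t^\sigma\<\nu_s,F_s\>ds\Big].$$
If $A$ is variational, one may subtract $c_0\lambda_s|Y_s|\,|\nu_s-J_{\lambda_s}\nu_s|^2$ from the integrand. Here $c_0=4/c_A\le1$, and $\lambda$ is any positive Borel function.

\emph{(iii)} Suppose that $F$ is bounded in $H$ and $\xi$ is bounded in $H_\alpha$. Then $Y\in\cS^\infty(H_\alpha)$ and
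$$Y_t=\E_t\Big[e^{(\sigma-t)A}Y_\sigma+\int_t^\sigma e^{(s-t)A}F_s\,ds\Big].$$
\end{lemma}

Part (i), applied to a difference, shows that \emph{mild solutions are unique} under Hypothesis \ref{Hf}, on every interval $[t,T]$. To construct them we need a convergence criterion.

\begin{lemma}\label{conv}
Let $(Y^n,Z^n)$ have data $(\xi^n,F^n)$, each as in Lemma \ref{lin}(iii). Assume that $\xi^n$ converges in $L^1(\Omega;H_\alpha)$, that $Y^n$ converges in $\cS^2(H)$, and that
$$\|Y^n_t\|_\alpha\le\E_t\Lambda,\qquad |F^n_t|\le g(\|Y^n_t\|_\alpha)+\phi^*_t,$$
where $\Lambda,\phi^*\ge0$ and $\E\Lambda+\E\|\phi^*\|_{L^\ell(0,T)}<\infty$. Then $Y^n$ converges in probability in $C([0,T];H_\alpha)$.
\end{lemma}

\begin{proof}
Let $N>\E\Lambda$, $0<\delta<T$, and $\tau=\inf\{t:\E_t\Lambda\ge N\}\wedge T$. On $\{t<\tau\}$ apply Lemma \ref{lin}(iii) to $\Delta=Y^n-Y^k$ with $\sigma=(t+\delta)\wedge\tau$. Either $\sigma=t+\delta$, or $\sigma=T$, or $\sigma=\tau<T$. Hence (\ref{M}) and (\ref{adm}) give $\|\Delta_t\|_\alpha\one_{t<\tau}\le M\E_t\Gamma$, where
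$$\Gamma=\delta^{-\alpha}\sup_s|\Delta_s|+\|\xi^n-\xi^k\|_\alpha+2N\one_{\tau<T}
+2\sup_s\|g(N)+\phi^*\|_{L^\ell(s,(s+\delta)\wedge T)}.$$
By the maximal inequality,
$$\P\big(\sup_t\|\Delta_t\|_\alpha>\epsilon\big)\le\P(\tau<T)+M\E\Gamma/\epsilon.$$
Let $n,k\to\infty$, then $\delta\to0$, and finally $N\to\infty$. The right side tends to zero, since $N\P(\tau<T)\le\E[\Lambda\one_{\tau<T}]\to0$.
\end{proof}

\section{A simplified equation}\label{s3}

\subsection{A priori estimates}

In this subsection we assume the following.

\begin{hypothesis}\label{Hs}
The pair $(Y,Z)\in\cS^\infty(H_\alpha)\times\cM^2$ has data $(\xi,f_0(\cdot,Y)+\phi)$. The process $\phi$ is progressively measurable and bounded in $H$. The random map $f_0$ satisfies, for $y,y'\in H_\alpha$,
$$\<f_0(s,y)-f_0(s,y'),y-y'\>\le0,\qquad |f_0(s,y)|\le g(\|y\|_\alpha).$$
\end{hypothesis}

The inequality on which the estimates rest is
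\begin{equation}\label{key}
\<f_0(s,y),y-v\>\le g(\|v\|_\alpha)\,|y-v|,\qquad y,v\in H_\alpha .
\end{equation}
For integers $k\ge0$ put
$$g_k=g(2^k),\qquad \tau_k=\Big(\frac{1-\alpha}{8M}\,\frac{2^k}{g_k}\Big)^{1/(1-\alpha)}.$$
The part of the integral (\ref{G1}) over $[2^k,2^{k+1}]$ is at most $Cg_k\tau_k$. So (\ref{G1}) implies $\sum_kg_k\tau_k=\infty$. Given $R,a\ge1$, let $i$ be the least integer with $2^i\ge4MR$, and let $j\ge i$ be the least integer with
\begin{equation}\label{j}
\sum_{k=i}^jg_k\tau_k\ge2a+Tg(0).
\end{equation}
We set $\Theta(R,a)=M2^j$. This function is nondecreasing in both variables.

Suppose that $g(r)=C_0(1+r^\gamma)$ with $1<\gamma\le1/\alpha$. Then $g_k\tau_k\ge c\,2^{k(1-\alpha\gamma)/(1-\alpha)}$, and the minimality of $j$ gives
\begin{equation}\label{Theta}
\Theta(R,a)\le C(R+a^\kappa)\quad\text{if }\gamma<1/\alpha,\qquad
\Theta(R,a)\le CRe^{Ca}\quad\text{if }\gamma=1/\alpha .
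\end{equation}

\begin{proposition}\label{P1}
Assume Hypothesis \ref{Hs} and (\ref{G1}). Let $R,a\ge1$ be $\F_T$-measurable random variables with
$$R\ge\|\xi\|_\alpha+\|\phi\|_{L^\ell(0,T)},\qquad a\ge\sup_s|Y_s|.$$
If $g$ is convex, or if $R$ and $a$ are constants, then
$$\|Y_t\|_\alpha\le\E_t\,\Theta(R,a),\qquad 0\le t\le T.$$
\end{proposition}

\begin{proof}
By truncation we may assume that $R$ and $a$ are bounded. The case $t=T$ is clear, so fix $t<T$.

\emph{Step 1: a pathwise plan.} Starting from $t$ and moving to the right, place consecutive half-open intervals $I_j,I_{j-1},\dots,I_i$ of lengths $\tau_j,\tau_{j-1},\dots,\tau_i$. Call their union $[t,t_*)$; it may extend beyond $T$. Put $P_s=2^k$ and $h_s=g_k$ on $I_k$, and $P_s=h_s=0$ for $s\ge t_*$. Define the stopping time
$$S=\inf\Big\{s\ge t:\int_t^s|\phi_r|dr\ge|Y_s|\Big\}\wedge T.$$
By continuity,
\begin{equation}\label{S}
\int_t^S|\phi_r|dr\le|Y_S|\le a,
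\end{equation}
and the first inequality is an equality on $\{S<T\}$. Finally set
$$\chi_s=\one_{s<t_*\wedge S},\qquad u_s=\chi_s(2h_s+|\phi_s|),\qquad \eta=\xi\,\one_{S=T\le t_*}.$$
The bounded processes $\chi$ and $u$ need not be adapted. Let $\bar\chi_s=\E_s\chi_s$ and $\bar u_s=\E_su_s$ be their optional projections.

\emph{Step 2: the pursuing process.} Fix $\delta>0$. By \cite{HP} there is a pair $(V,Z^V)$ on $[t,T]$ with data
$$(\eta,\ \bar\chi\phi+\bar u\nu),\qquad\text{where }\nu_s=\frac{Y_s-V_s}{|Y_s-V_s|\vee\delta},$$
because this drift is bounded and Lipschitz in $V$. Since $\phi$ and $\nu$ are adapted, the tower property gives $V_s=\E_sv_s$, where
$$v_s=e^{(T-s)A}\eta+\int_s^Te^{(r-s)A}(\chi_r\phi_r+u_r\nu_r)\,dr.$$
If $t_*\wedge S\le s<T$, then $v_s=0$. In particular $V_s\one_{S\le s}=0$ for $s<T$, and by continuity $V_S=0$ on $\{S<T\}$. If $s\in I_k$, then (\ref{M}) and (\ref{adm}) yield
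$$\|v_s\|_\alpha\le2MR+\frac{2M}{1-\alpha}\sum_{l=i}^kg_l\tau_l^{1-\alpha}
\le2^{i-1}+\frac14\sum_{l=i}^k2^l\le2^k.$$
Thus $\|V_s\|_\alpha\le\E_sP_s$ for $t\le s<T$, and
\begin{equation}\label{jensen}
g(\|V_s\|_\alpha)\le\E_s\,g(P_s).
\end{equation}
Indeed, for convex $g$ this is Jensen's inequality, and for constant $R,a$ the function $P$ is deterministic.

\emph{Step 3: $V$ reaches $Y$.} The process $X=Y-V$ has drift $f_0(\cdot,Y)+(1-\bar\chi)\phi-\bar u\nu$. Let $\sigma=\inf\{s\ge t:|X_s|\le\delta\}\wedge S$. On $[t,\sigma)$ we have $\nu=X/|X|$. We apply Lemma \ref{lin}(ii), (\ref{key}) and (\ref{jensen}). Since $\{s<\sigma\}\in\F_s$, the inner conditional expectations can be removed, and we obtain
\begin{equation}\label{Xw}
|X_t|\le\E_t\big[|X_\sigma|-w_\sigma\big],\qquad
w_s=\int_t^s\big(u_r-g(P_r)-(1-\chi_r)|\phi_r|\big)dr.
\end{equation}
We claim that, on almost every path, $w\ge0$ on $[t,S]$ and $w_S\ge|X_S|$. For $s\le t_*\wedge S$ we have $w_s=\int_t^s(h_r+|\phi_r|)dr\ge0$. There are three cases.
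\begin{itemize}
\item If $S=T\le t_*$, then $X_S=\xi-\eta=0$.
\item If $S\le t_*$ and $S<T$, then $|X_S|=|Y_S|=\int_t^S|\phi_r|dr\le w_S$.
\item If $S>t_*$, then $V_S=0$. For $t_*\le s\le S$, (\ref{j}) and (\ref{S}) give
$$w_s\ge\sum_{k=i}^jg_k\tau_k-Tg(0)-a\ge a\ge|X_S|.$$
\end{itemize}
The claim follows, and (\ref{Xw}) gives $|X_t|\le\delta$. Therefore, for $\lambda\ge1$,
\begin{equation}\label{close}
\|J_\lambda Y_t\|_\alpha\le M\|V_t\|_\alpha+M\lambda^\alpha\delta\le M\E_t2^j+M\lambda^\alpha\delta .
\end{equation}
Let $\delta\to0$ and then $\lambda\to\infty$.
\end{proof}

A variational operator damps the high frequencies of $Y-V$ by itself. The force then has to act only on the low frequencies, which costs less in $H_\alpha$.

\begin{proposition}\label{P2}
Assume Hypothesis \ref{Hs} with $\xi=0$ and $\phi=0$. Let $A$ be variational, let (\ref{G2}) hold, and let $\sup_s|Y_s|\le a$ for a constant $a\ge1$. Then $\|Y_t\|_\alpha\le C$, where $C$ depends only on $a,g,\alpha,M,c_0$.
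\end{proposition}

\begin{proof}
Put $C_1=4M^2(2a/c_0)^\alpha/(1-\alpha)$. By (\ref{G2}) there is $j$ such that $\sum_{k=0}^j2^kg_k^{-\alpha}\ge2C_1a^{1-\alpha}$.

Fix $t<T$. Starting from $t$, place consecutive intervals $I_j,\dots,I_0$. Put $h=g_k$ on $I_k$ and $w_s=\int_t^sh_rdr$. We choose the lengths successively so that $w^{1-\alpha}$ increases by $2^kg_k^{-\alpha}/(2C_1)$ on $I_k$. Then $w$ reaches the value $a$ at some time $t_*$. Let $S=t_*\wedge T$, and put $\lambda_s=2ah_s/(c_0w_s)\ge1$ for $t<s<S$.

For $\delta>0$, let $(V,Z^V)$ be the pair with final value $0$ and drift $4h_sJ_{\lambda_s}\nu_s\one_{s<S}$, where $\nu$ is defined as in the previous proof. For $s\in I_k$ with $s\le S$, (\ref{M}) gives
$$\|V_s\|_\alpha\le4M^2\int_s^Sh_r\lambda_r^\alpha\,dr
=C_1\int_s^Sh_r^\alpha\,(w^{1-\alpha})'_r\,dr\le\frac12\sum_{l=0}^k2^l\le2^k .$$
Hence $g(\|V_s\|_\alpha)\le h_s$.

Let $X=Y-V$. Either $w_S=a$ or $Y_S=0$, so $|X_S|\le w_S$. Consequently $\sigma=\inf\{s\ge t:|X_s|\le w_s+\delta\}$ is at most $S$. On $(t,\sigma)$ we have $c_0\lambda_s|X_s|\ge2h_s$. Put $\theta_s=|\nu_s-J_{\lambda_s}\nu_s|$. By (\ref{key}), the integrand in the variational form of Lemma \ref{lin}(ii) is at most
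$$h_s-4h_s(1-\theta_s)-2h_s\theta_s^2=-h_s-2h_s(1-\theta_s)^2\le-h_s .$$
Thus $|X_t|\le\E_t[|X_\sigma|-w_\sigma]\le\delta$. As in (\ref{close}) we conclude that $\|Y_t\|_\alpha\le M2^j$.
\end{proof}

\begin{corollary}\label{cor}
Assume Hypothesis \ref{Hs} and \emph{(G)}. Suppose that $\|\xi\|_\alpha$, $|Y_t|$ and $\E_t\|\phi\|_{L^\ell(t,T)}$ are bounded by a constant $a$ for all $t$. Then $\|Y_t\|_\alpha\le C$, where $C$ depends only on $a,g,A,H_\alpha,\ell,T$.
\end{corollary}

\begin{proof}
Let $(U,Z^U)$ have data $(\xi,\phi)$. By (\ref{M}) and (\ref{adm}), $\|U_t\|_\alpha\le2Ma$. The process $Y-U$ satisfies Hypothesis \ref{Hs} with final value $0$, with $\phi=0$, with the map $y\mapsto f_0(s,U_s+y)$, and with the growth function $g(r+2Ma)$. By Remark \ref{red} we can apply either Proposition \ref{P1}, with constant bounds, or Proposition \ref{P2}.
\end{proof}

\subsection{Global existence}

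\begin{theorem}\label{simple}
Assume Hypothesis \ref{Hf} and \emph{(G)}. Suppose in addition that $\xi\in L^\infty(\Omega;H_\alpha)$ and that $|f(t,y,z)|\le g(\|y\|_\alpha)$ for all $z$. Then (\ref{bsde}) has a mild solution, and $Y\in\cS^\infty(H_\alpha)$.
\end{theorem}

\begin{proof}
\emph{Approximation.} The map $G_n(t,y,z)=J_n^*f(t,J_ny,z)$ is defined, dissipative and demicontinuous in $y$ on all of $H$. Such a map is maximal dissipative \cite[Chapter II]{B}. Hence the equation $w=G_n(t,y+w/n,z)$ has a unique solution $w=f_n(t,y,z)$, the Yosida approximation. It is dissipative and Lipschitz in $y$, and
\begin{equation}\label{fn}
|f_n(t,y,z)|\le|G_n(t,y,z)|\le g\big(M\min\{\|y\|_\alpha,\,n^\alpha|y|\}\big).
\end{equation}
It is progressively measurable, as the pointwise weak limit of the Galerkin approximations of its defining equation. If $w$ and $w'$ correspond to $z$ and $z'$, dissipativity gives $|w-w'|^2\le L\|z-z'\|\,|w-w'|$. So $f_n$ is $L$-Lipschitz in $z$.

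By \cite{HP} there is a pair $(Y^n,Z^n)$ with data $(\xi,F^n)$, where $F^n=f_n(\cdot,Y^n,Z^n)$. Since $\<Y^n,F^n\>\le g(0)|Y^n|$, Lemma \ref{lin}(i) bounds $|Y^n|$ by a constant independent of $n$. By (\ref{fn}) and Lemma \ref{lin}(iii), $Y^n\in\cS^\infty(H_\alpha)$. We apply Corollary \ref{cor} with $f_0(s,y)=f_n(s,y,Z^n_s)$, $\phi=0$ and the growth function $g(Mr)$. It follows that $\|Y^n\|_\alpha$ and $|F^n|$ are bounded independently of $n$.

\emph{Convergence.} Let $k\ge n$, let $y,y'$ lie in a fixed ball of $H_\alpha$, and put
$$\hat y=J_n\big(y+f_n(t,y,z)/n\big),\qquad \hat y'=J_k\big(y'+f_k(t,y',z)/k\big).$$
By (\ref{M}) and (\ref{fn}) these points are bounded in $H_\alpha$. Moreover $J_n(y-y')$, $J_k(y-y')$ and $\hat y-\hat y'$ all lie within $Cn^{-\alpha}$ of $y-y'$ in $H$. Therefore
\begin{align*}
\<f_n(t,y,z)-f_k(t,y',z),y-y'\>
&=\<f(t,\hat y,z),J_n(y-y')\>-\<f(t,\hat y',z),J_k(y-y')\>\\
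&\le\<f(t,\hat y,z)-f(t,\hat y',z),\hat y-\hat y'\>+Cn^{-\alpha}\\
&\le Cn^{-\alpha}.
\end{align*}
By Lemma \ref{lin}(i) with $\epsilon=Cn^{-\alpha}$, the sequence $(Y^n,Z^n)$ converges in $\cS^2(H)\times\cM^2$ to some $(Y,Z)$. By Lemma \ref{conv} we may pass to a subsequence such that $Y^n\to Y$ a.s. in $C([0,T];H_\alpha)$ and $Z^n\to Z$ almost everywhere.

Then $\hat Y^n_s=J_n(Y^n_s+F^n_s/n)$ tends to $Y_s$ in $H_\alpha$. So $F^n_s=J_n^*f(s,\hat Y^n_s,Z^n_s)$ tends weakly to $f(s,Y_s,Z_s)$. We test the equation against a vector of $H$ and pass to the limit by dominated convergence.
\end{proof}

\section{The general case}\label{s4}

Put
$$\psi_t=f(t,0,0),\qquad \varrho=\|\xi\|_\alpha+\|\psi\|_{L^\ell(0,T)},\qquad \zeta=|\xi|+\int_0^T|\psi_t|\,dt .$$

\begin{theorem}\label{main}
Assume Hypotheses \ref{HA} and \ref{Hf}, and let $2\le p<\infty$. In each of the following cases (\ref{bsde}) has a unique mild solution, and $(Y,Z)\in\cS^p(H_\alpha)\times\cM^p$.

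\emph{(a)} Condition \emph{(G)} holds and $\varrho\in L^\infty$. In this case $Y\in\cS^\infty(H_\alpha)$.

\emph{(b)} $g(r)=C_0(1+r^\gamma)$ with $1<\gamma<1/\alpha$, $\varrho\in L^p$, and $\zeta\in L^{p\kappa}$, where $\kappa$ is given by (\ref{kappa}). In this case
\begin{equation}\label{mom}
\E\sup_t\|Y_t\|_\alpha^p\le C\,\E\big(1+\varrho^p+\zeta^{p\kappa}\big).
\end{equation}

\emph{(c)} $g(r)=C_0(1+r^{1/\alpha})$, $\varrho\in L^q$ for some finite $q>p$, and $\E e^{c\zeta}<\infty$. Here $c$ is a sufficiently large constant, depending only on $p,q,T,A,H_\alpha,\ell,C_0,\mu,L$.
\end{theorem}

The main theorem of \cite{C07} is contained in case (a).

\begin{proof}
Uniqueness was proved in Section \ref{s2}. Put $(q,m)=(2,3)$ in case (a), $(q,m)=(p,p\kappa)$ in case (b), and $m=q+1$ in case (c). In all cases $2\le q<m$, $\varrho\in L^q$ and $\zeta\in L^m$.

\emph{Step 1: truncation.} Let $\pi_n$ be the projection on the ball of radius $n$ in $\mathcal L^2(K;H)$. Set
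$$\xi^n=\xi\one_{\|\xi\|_\alpha\le n},\qquad f^n(t,y,z)=f(t,y,\pi_nz)-\psi_t\one_{|\psi_t|>n}.$$
Theorem \ref{simple}, applied with a multiple of $g$, gives solutions $(Y^n,Z^n)$ of the corresponding equations. They satisfy Hypothesis \ref{Hs} with $f_0(t,y)=f(t,y,0)-\psi_t$ and
$$\phi^n_t=f(t,Y^n_t,\pi_nZ^n_t)-f(t,Y^n_t,0)+\psi_t\one_{|\psi_t|\le n}.$$
By Lemma \ref{lin}(i), $(Z^n)$ is bounded in $\cM^m$, and
$$\sup_t|Y^n_t|\le a:=1+C\sup_t(\E_t\zeta^2)^{1/2}.$$

\emph{Step 2: convergence in $H$.} Choose $\theta\in(0,1]$ with $2+2\theta\le m$. For $k>n$, the scalar product of $Y^n-Y^k$ with the difference of the drifts is at most
$$|Y^n-Y^k|\Big(|\psi|\one_{|\psi|>n}+Ln^{-\theta}\|Z^k\|^{1+\theta}+L\|Z^n-Z^k\|\Big).$$
By Lemma \ref{lin}(i), $(Y^n,Z^n)$ converges in $\cS^2(H)\times\cM^2$ to some $(Y,Z)$. Since $q<m$, we also have $Z^n\to Z$ in $\cM^q$. Along a subsequence, $Z^n\to Z$ almost everywhere and $Z^*=\sup_n\|Z^n\|$ belongs to $L^q(\Omega;L^2(0,T))$. By item 5 of Hypothesis \ref{Hf},
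$$|\phi^n|\le\phi^*:=|\psi|+L\big(1+(Z^*)^{2/\ell}\big),\qquad
R:=1+\|\xi\|_\alpha+\|\phi^*\|_{L^\ell(0,T)}\in L^q .$$

\emph{Step 3: bounds in $H_\alpha$.} We show that $\|Y^n_t\|_\alpha\le\E_t\Lambda$ for some $\Lambda\in L^p$ independent of $n$.

In case (a), Lemma \ref{lin}(i) gives $\E_t\int_t^T\|Z^n_s\|^2ds\le C$. Hence $\E_t\|\phi^n\|_{L^\ell(t,T)}\le C$, and Corollary \ref{cor} provides a constant $\Lambda$.

In cases (b) and (c) the function $g$ is convex, so by Proposition \ref{P1} we can take $\Lambda=\Theta(R,a)$. In case (b), Doob's inequality gives $a\in L^{p\kappa}$, and $\Lambda\in L^p$ by (\ref{Theta}). In case (c) we use that $x\mapsto\cosh(b\sqrt x)$ is convex for every $b>0$. By the inequalities of Jensen and Doob,
$$\E\sup_t\cosh^2\big(b(\E_t\zeta^2)^{1/2}\big)\le4\,\E\cosh^2(b\zeta).$$
So any prescribed exponential moment of $a$ is finite when $c$ is large enough. Then (\ref{Theta}) and H\"older's inequality give $\Lambda\in L^p$.

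\emph{Step 4: the limit.} By Lemma \ref{conv}, a further subsequence of $Y^n$ converges to $Y$ a.s. in $C([0,T];H_\alpha)$. The drifts converge weakly to $f(s,Y_s,Z_s)$ almost everywhere. On each path they are dominated by $g(\sup_t\E_t\Lambda)+\phi^*_s$. Hence $(Y,Z)$ is a mild solution, and $\|Y_t\|_\alpha\le\E_t\Lambda$. Doob's inequality and Lemma \ref{lin}(i) give the stated integrability.

To obtain (\ref{mom}), apply Proposition \ref{P1} with $R_n=1+\|\xi\|_\alpha+\|\phi^n\|_{L^\ell(0,T)}$ in place of $R$. Since $\E R_n^p\le C\E(1+\varrho^p+\zeta^p)$, the estimate follows from (\ref{Theta}), Doob's inequality and Fatou's lemma.
\end{proof}

\section{Optimality of the assumptions}\label{s5}

We call $f(t,y)$ a \emph{regular coefficient of growth $g$} if it is deterministic, measurable in $t$, dissipative, Lipschitz on bounded subsets of $H_\alpha$ uniformly in $t$, and satisfies $f(t,0)=0$ and $|f(t,y)|\le g(\|y\|_\alpha)$. Apart from its growth, such a coefficient meets all the assumptions of \cite{C07}.

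\begin{theorem}\label{sharp}
Let $0<\alpha<1$. There is a pair $(A,H_\alpha)$ satisfying Hypothesis \ref{HA} with the following two properties.

\emph{(a)} If the integral (\ref{G1}) is finite, then (\ref{bsde}) has no mild solution for some regular coefficient of growth $g$ and some deterministic $\xi\in D(A)$.

\emph{(b)} Let $1<\gamma\le1/\alpha$. There exist a regular coefficient of growth $1+r^\gamma$, a vector $v\in D(A)$ and $c>0$ such that the following holds. If $\xi=Xv$ with $0\le X\in L^2(\Omega,\F_{T/2})$, then every mild solution satisfies, on $\{X\ge1/c\}$,
$$\sup_t\|Y_t\|_\alpha\ge cX^\kappa\quad\text{if }\gamma<1/\alpha,\qquad
\sup_t\|Y_t\|_\alpha\ge e^{cX}\quad\text{if }\gamma=1/\alpha .$$

Furthermore:

\emph{(c)} If the integral (\ref{G2}) is finite, the conclusion of \emph{(a)} holds for the Dirichlet Laplacian in $L^2(0,\pi)$, with $H_\alpha=D((-A)^\alpha)$.

\emph{(d)} Let $(A,H_\alpha)$ be any pair satisfying Hypothesis \ref{HA}, and let $\ell\ge2$ be not admissible. Then (\ref{bsde}) has no mild solution for some Gaussian $\xi$ with values in $D(A)$ and some $f(t,z)$ that satisfies items 1--5 of Hypothesis \ref{Hf} with this $\ell$ and has $|f(t,0)|\le1$.
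\end{theorem}

The construction uses a rotation that is switched off near the origin. A bounded amount of friction makes it dissipative.

\begin{lemma}\label{rot}
Let $B$ be a skew-symmetric operator of norm at most $1$ on a Euclidean space, and let $a>0$. There is a Lipschitz dissipative map $G$ with $|G(y)|\le3|y|$, with $G(y)=0$ for $|y|\le a$, and with
$$G(y)=By-6a\,y/|y|\qquad\text{for }|y|\ge4a .$$
\end{lemma}

\begin{proof}
Let $\beta$ be continuous, equal to $0$ on $[0,2a]$, affine on $[2a,4a]$, and equal to $1$ afterwards. Let $\vartheta(r)=2\min\{(r-a)^+,3a\}$, and put $G(y)=\beta(|y|)By-\vartheta(|y|)y/|y|$. Only dissipativity needs proof.

Let $r=|y|\notin\{0,a,2a,4a\}$, and write $x=x_1y/r+x^\perp$ with $x^\perp\perp y$. Then
$$\<G'(y)x,x\>=\beta'(r)x_1\<By,x^\perp\>-\vartheta'(r)x_1^2-\frac{\vartheta(r)}r|x^\perp|^2 .$$
For $r\notin(2a,4a)$ the first term vanishes. For $r\in(2a,4a)$ the sum is at most $2|x_1||x^\perp|-2x_1^2-|x^\perp|^2\le0$. Integration along segments completes the proof.
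\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{The common scheme.} Let $\lambda_k=4^k$. In parts (a)--(c) we shall have orthonormal vectors $e_k$ with $\|e_k\|_\alpha=\lambda_k^\alpha$. We shall also have orthogonal projections $\Pi_k$ of finite rank that commute with $A$, fix $e_k$ and $e_{k+1}$, and satisfy $|\Pi_ky|\le\lambda_k^{-\alpha}\|y\|_\alpha$. Put $O_ky=\<y,e_k\>e_{k+1}-\<y,e_{k+1}\>e_k$.

For $k\ge k_0$ we shall choose skew-symmetric contractions $B_k$ of $\Pi_kH$, times $0=s_{k_0}<s_{k_0+1}<\dots\le T/2$, and positive numbers $b_k,r_k$ such that $r_k\to\infty$ and
\begin{equation}\label{gr}
g(r)\ge3b_k\lambda_k^{-\alpha}r\qquad\text{for }r>r_k .
\end{equation}
Let $a_k=\lambda_k^{-\alpha}r_k$, and let $G_k$ be the map of Lemma \ref{rot} for $B_k$ and $a_k$. Define
$$f(T-s,y)=b_kG_k(\Pi_ky)\qquad\text{for }s_k\le s<s_{k+1},$$
and $f=0$ at all other times.

The $k$-th piece vanishes for $\|y\|_\alpha\le r_k$. So only finitely many pieces are nonzero on a given ball, and by (\ref{gr}) $f$ is a regular coefficient of growth $g$. Let $u$ solve
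$$u'(s)=Au(s)+f(T-s,u(s)),\qquad u(0)=Xe_{k_0}.$$
On each $[0,s_k]$ this is a Lipschitz equation in finite dimension, and $|u|\le X$. If $X$ is square integrable and $\F_{T/2}$-measurable, then $(u(T-\cdot),0)$ solves (\ref{bsde}) on $[T-s_k,T]$ with $\xi=Xe_{k_0}$. By uniqueness, every mild solution satisfies $Y_{T-s_k}=u(s_k)$ for all $k$.

\smallskip
\emph{Proof of (a).} Let $H$ have the orthonormal basis $\{e_k,e_k'\}_{k\ge1}$, and put
$$Ae_k=\lambda_ke_k',\qquad Ae_k'=-\lambda_k(e_k+e_k'),\qquad
\|y\|_\alpha^2=\sum_k\lambda_k^{2\alpha}\big(\<y,e_k\>^2+\<y,e_k'\>^2\big).$$
The blocks of $A$ are multiples of one dissipative matrix with eigenvalues $e^{\pm2\pi i/3}$. Diagonalizing this matrix shows that Hypothesis \ref{HA} holds, with $H_\alpha=D_A(\alpha,2)$. The skew-symmetric part $\tilde A$ of $A$ is given by $\tilde Ae_k=\lambda_ke_k'$ and $\tilde Ae_k'=-\lambda_ke_k$.

Let $\Pi_k$ be the projection on the span of $e_k,e_k',e_{k+1},e_{k+1}'$, and take
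$$b_k=5\lambda_k,\qquad b_kB_k=\lambda_kO_k-\tilde A,\qquad s_{k+1}-s_k=\frac\pi{2\lambda_k}.$$
On the span of $e_k$ and $e_{k+1}$ we have $A=\tilde A$. In that plane, and as long as $|u|\ge4a_k$, the equation on $[s_k,s_{k+1}]$ reads
$$u'=\lambda_kO_ku-30\lambda_ka_k\,u/|u| .$$
So $u$ turns through a right angle, while its length decreases by $15\pi a_k$. By induction,
\begin{equation}\label{casc}
15\pi\sum_{k_0\le j<k}a_j\le X/2\quad\Longrightarrow\quad\|u(s_k)\|_\alpha\ge\lambda_k^\alpha X/2 .
\end{equation}

Now let $r_k=\sup\{r:g(r)<15\lambda_k^{1-\alpha}r\}$. This set is nonempty for large $k$, we have $r_k\to\infty$, and (\ref{gr}) holds. If $r'$ belongs to the set, then $[r'/2,r']$ is contained in $E_k=\{r:g(r)\le30\lambda_k^{1-\alpha}r\}$. So $r_k$ is at most twice the measure of $E_k$. Summing a geometric series, we find
$$\sum_ka_k\le2\int_0^\infty\sum_{k:\,r\in E_k}\lambda_k^{-\alpha}\,dr
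\le C\int_0^\infty\Big(\frac r{g(r)}\Big)^{\alpha/(1-\alpha)}dr<\infty .$$
Take $X=1$, and choose $k_0$ so large that
\begin{equation}\label{k0}
15\pi\sum_{k\ge k_0}a_k\le\frac12,\qquad \sum_{k\ge k_0}\frac\pi{\lambda_k}\le\frac T2 .
\end{equation}
By (\ref{casc}), $\|Y_{T-s_k}\|_\alpha\to\infty$. This contradicts the continuity of $Y$.

\smallskip
\emph{Proof of (b).} We use the same construction with $r_k=(15\lambda_k^{1-\alpha})^{1/(\gamma-1)}$ and $v=e_{k_0}$. Of $k_0$ we require only the second inequality in (\ref{k0}). Then (\ref{gr}) holds, and $a_k=C\lambda_k^\beta$ with $\beta=(1-\alpha\gamma)/(\gamma-1)$.

Let $k$ be the largest index that satisfies the premise of (\ref{casc}). If $\beta>0$, then $\lambda_k^\beta\ge cX$. If $\beta=0$, then $k\ge cX$. Since $1+\alpha/\beta=\kappa$ in the first case, both claims follow from (\ref{casc}).

\smallskip
\emph{Proof of (c).} Let $e_k$ be the normalized function $\sin(2^kx)$, so that $Ae_k=-\lambda_ke_k$. Let $\Pi_k$ be the projection on the span of $e_k$ and $e_{k+1}$. Take $B_k=O_k$ and $b_k=\lambda_k/a_k$. Condition (\ref{gr}) becomes $g(r)\ge3\lambda_kr/r_k$ for $r>r_k$.

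Let $q_j$ be the length of the interval $\{r\ge0:g(r)<3\lambda_j\}$, and put $r_k=4\sum_{j\ge k}4^{k-j}q_j$. Then $r_k\to\infty$, and
$$\sum_ka_k\le C\sum_j\lambda_j^{-\alpha}q_j\le C'\int_0^\infty g(r)^{-\alpha}dr<\infty .$$
Given $r>r_k$, choose $j\ge k$ with $4^{j-k}r_k<r\le4^{j+1-k}r_k$. Then $r>q_{j+1}$, and so $g(r)\ge3\lambda_{j+1}\ge3\lambda_kr/r_k$. This proves (\ref{gr}).

Take $X=1$ and $k_0$ as in (\ref{k0}). We define the times $s_k$ recursively. In the $k$-th step write $u=\rho(e_k\cos\theta+e_{k+1}\sin\theta)$. As long as $4a_k\le\rho\le1$,
$$\theta'=b_k-3\lambda_k\sin\theta\cos\theta\ge b_k/2,\qquad
0\ge\rho'\ge-4\lambda_k-6a_kb_k=-10\lambda_k .$$
Let $s_{k+1}$ be the time at which $\theta$, starting from $0$, reaches $\pi/2$. Then $s_{k+1}-s_k\le\pi a_k/\lambda_k$, and $\rho$ decreases by at most $10\pi a_k$. By (\ref{k0}), $\rho$ stays above $1/2>4a_k$ and $s_k\le T/2$ for all $k$. Hence $\|Y_{T-s_k}\|_\alpha\ge\lambda_k^\alpha/2$, and again no mild solution exists.

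\smallskip
\emph{Proof of (d).} Choose $\phi\in L^\ell(0,T;H)$ with $\int_0^Te^{sA}\phi_sds\notin H_\alpha$. By analyticity $e^{TA}\ne0$, so there is $v\in D(A)$ with $|e^{TA}v|\ge1$. Fix a unit vector $k\in K$, and put
$$N_t=\int_0^t|\phi_s|^{\ell/2}\<k,dW_s\>,\qquad \xi=N_Tv,\qquad
f(t,z)=\frac{\phi_t}{|\phi_t|}\min\big\{|\phi_t|,(1+\|z\|)^{2/\ell}\big\},$$
with $f=0$ where $\phi_t=0$. The pair
$$Y_t=N_te^{(T-t)A}v+\int_t^Te^{(s-t)A}\phi_s\,ds,\qquad Z_t=|\phi_t|^{\ell/2}\<k,\cdot\>\,e^{(T-t)A}v$$
has data $(\xi,\phi)$. Since $\|Z_t\|\ge|\phi_t|^{\ell/2}$, we have $f(t,Z_t)=\phi_t$. By Lemma \ref{lin}(i), a mild solution would coincide with this pair. But $Y_0\notin H_\alpha$.
\end{proof}

\section{Application to reaction-diffusion systems}\label{s6}

Let $\mathcal O\subset\R^d$ be a bounded smooth domain, with $d\le4$. Let $H=L^2(\mathcal O;\R^N)$, and let $A$ be the Dirichlet Laplacian. We consider
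$$f(t,y,z)(x)=b(t,x,y(x))+f_1(t,y,z)(x).$$
The term $f_1$ is progressively measurable and uniformly Lipschitz on $H\times\mathcal L^2(K;H)$, with $f_1(\cdot,0,0)$ bounded. The random field $b(t,x,v)$ is jointly measurable, progressive in $(\omega,t)$ and continuous in $v\in\R^N$. It satisfies
$$(b(t,x,v)-b(t,x,v'))\cdot(v-v')\le\mu|v-v'|^2,\qquad |b(t,x,v)|\le C(1+|v|^\gamma).$$
We assume no gradient structure and no regularity in $(t,x)$.

Put $\alpha=d(\gamma-1)/(4\gamma)$. This is the least exponent for which $H_\alpha=D((-A)^\alpha)$ embeds in $L^{2\gamma}$. We have $\alpha\gamma\le1$ exactly when
$$\gamma\le1+4/d .$$
In this range $\alpha\le1/2$, so $\ell=2$ is admissible. Hypothesis \ref{Hf} holds with $g(r)=C_0(1+r^\gamma)$, and Theorem \ref{main} applies. By comparison, the abstract theorem of \cite{C07} needs $\gamma<1+4/d$, with $f_1$ and $\xi$ bounded.

Consider for instance cubic systems. If $d=1$, then $\alpha=1/6$ and $\kappa=5/3$. We obtain a solution in $\cS^2(H_{1/6})\times\cM^2$ for every $\xi\in L^2(\Omega;H_{1/6})\cap L^{10/3}(\Omega;H)$. If $d=2$, the cubic growth is critical. We obtain a solution in $\cS^2(H_{1/3})\times\cM^2$ for every bounded or Gaussian $\xi$ with values in $H_{1/3}$, with no smallness condition.

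\section{Appendix}

We prove Lemma \ref{lin}. Since $AJ_n$ is bounded, the stochastic Fubini theorem shows that $J_nY$ has the It\^o differential $-(AJ_nY+J_nF)ds+J_nZ\,dW$. Apply It\^o's formula to $|J_nY|^2$. As $n\to\infty$, all terms other than the increasing process $-\int_0^\cdot\<AJ_nY_s,J_nY_s\>ds$ converge uniformly in probability. Hence this process converges too, to a continuous increasing process $Q$, and
\begin{equation}\label{ito}
d|Y_s|^2=2\,dQ_s+\big(\|Z_s\|^2-2\<Y_s,F_s\>\big)ds+2\<Y_s,Z_s\,dW_s\>.
\end{equation}

(i) We may assume $\zeta\in L^2$. With $\beta=2L^2$ and $s\ge t$, (\ref{ito}) gives
$$e^{\beta s}|Y_s|^2+\frac12\int_s^Te^{\beta r}\|Z_r\|^2dr
\le C\Big(\zeta^2+\zeta\sup_{r\ge t}|Y_r|\Big)-2\int_s^Te^{\beta r}\<Y_r,Z_r\,dW_r\>.$$
The stochastic integral is a martingale. Take first $s=t$ and the conditional expectation. Then take the supremum in $s$, and use the Burkholder--Davis--Gundy and Young inequalities. This gives
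$$\E_t\Big[\sup_{s\ge t}|Y_s|^2+\int_t^T\|Z_s\|^2ds\Big]\le C\E_t\zeta^2 .$$
For $m>2$, the bound on $Y$ follows from Doob's inequality. The bound on $Z$ follows from Garsia's lemma \cite[Chapter VI]{DM}: if $I$ is continuous, adapted and increasing, $I_0=0$, and $\E_t[I_T-I_t]\le\E_t\Gamma$ for all $t$, then $\|I_T\|_{L^r}\le r\|\Gamma\|_{L^r}$ for $r\ge1$.

(ii) Apply It\^o's formula to the square root of $|Y|^2$ on $[t,\sigma]$. Since $|Z^*\nu|_K\le\|Z\|$, where $Z^*$ here denotes the adjoint, we get
$$d|Y_s|\ge|Y_s|^{-1}dQ_s-\<\nu_s,F_s\>ds+\<\nu_s,Z_s\,dW_s\>.$$
This proves the first claim. Now let $A$ be variational, $y\in D(A)$ and $x=J_\lambda y$. Then $\lambda(y-x)=-Ax$, and so
$$\lambda|y-x|^2=-\<Ax,y\>+\<Ax,x\>\le-\frac{c_A}4\<Ay,y\>.$$
Take $y=J_nY_s$ and $\lambda=\lambda_s$. Fatou's lemma gives $dQ_s\ge c_0\lambda_s|Y_s-J_{\lambda_s}Y_s|^2ds$, which proves the second claim.

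(iii) Put $v(t)=e^{(T-t)A}\xi+\int_t^Te^{(s-t)A}F_sds$. By (\ref{adm}) and the continuity of translations in $L^\ell$, $v$ is a bounded random variable in the separable space $C([0,T];H_\alpha)$. The martingale $N_t=\E_tv$ has a continuous version in that space. For simple random variables this holds because the filtration is Brownian, and the general case follows from the maximal inequality. Since $Y_t=\E_tv(t)=N_t(t)$, we obtain $Y\in\cS^\infty(H_\alpha)$. Optional stopping gives $Y_\sigma=\E[v(\sigma)|\F_\sigma]$. It remains to apply $\E_t$ to the identity
$$v(t)=e^{(\sigma-t)A}v(\sigma)+\int_t^\sigma e^{(s-t)A}F_s\,ds .\eqno\qed$$

\end{document}
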